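# Flux flow in disordered Josephson junction arrays: divergence of the threshold current with size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider current-driven Josephson junction arrays with positional disorder, for which simulations indicate a dynamical phase transition from plastic flow to flux flow. We prove that finite arrays have a flux flow regime at large currents, with the transverse phases confined inside the stable branch of the current-phase relation. For disorder $W>1/4$ and any fixed margin of confinement, the threshold of this regime in an $N\times N$ array lies between $C^{-1}\ln N$ and $CN^2$. It therefore has no thermodynamic limit. A weaker form of this result holds for every $W>0$. If the critical currents are also random, some transverse junction is forced off the stable branch. If their distribution extends to zero, large arrays have no flux flow at any fixed current, for any initial condition.

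## 1 Introduction

An interacting system driven through a random medium flows inhomogeneously near depinning and becomes more ordered as the drive grows. Whether this change is a phase transition depends on the behavior of the system at arbitrarily large scales, which simulations cannot reach.

For vortices, Koshelev and Vinokur [1] proposed a dynamical ordering transition. Later theories described the moving state as a glass or a smectic made of channels [2,3], and a freezing of the transverse motion was seen numerically [4]. Spencer and Jensen [5] suggested that dynamical ordering might be a finite-size effect. The review [6] lists the nature of the transition as an open problem.

In Josephson junction arrays (JJA) with positional disorder, Domínguez [7] found numerically that the correlation length of the dc voltages diverges at a current $I_p$, above which the vortices follow straight paths. He also reported homogeneous flow at currents comparable to the junction critical current. For random critical currents, simulations up to $200\times200$ gave an $I_p$ that appears to converge with size [8]. Analytical work on the locking of rows has treated small arrays or has used high-current expansions [9–11]. We know of no result for disordered arrays that is uniform in their size.

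Here we obtain such results for the equations of Ref. [7]. We show that flux flow exists in finite arrays (Theorem 1), and that rare flux patterns push its threshold to infinity with the size (Theorems 2 and 3). Rare regions were used to rule out locking by Strogatz and Mirollo [12] and by Coppersmith [13]. In the model of Ref. [7] all junctions are identical and the dynamics is nonlocal, so the frequency mismatch has to be extracted from the flux pattern, for every possible motion of the array. Theorem 2 concerns high currents and does not decide the fate of the low-current window seen in Ref. [7].

## 2 Dynamical equations

The sites are $(x,y)$, with $x$ periodic of period $L$ and $0\le y\le M$. Each coordinate of each site is displaced independently and uniformly in $[-\Delta/2,\Delta/2]$, with $0<\Delta<1$. The field is $f>0$ flux quanta per unit area, and $W=f\Delta$ measures the disorder.

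Let $h_{x,y}$ be the gauge-invariant phase on the transverse junction from $(x,y)$ to $(x+1,y)$. Let $u_{x,y}$ be the phase on the longitudinal junction from $(x,y-1)$ to $(x,y)$. In units of the critical current and the Josephson time, these junctions carry currents $j=\dot h+\sin h$ and $J=\dot u+\sin u$. With a bias $I$ per column,

$$J_{x,y+1}-J_{x,y}+j_{x,y}-j_{x-1,y}=0,\qquad J_{x,0}=J_{x,M+1}=I, \tag{1}$$

$$u_{x+1,y}-u_{x,y}=h_{x,y}-h_{x,y-1}+b_{x,y}\pmod{2\pi}. \tag{2}$$

Here $b_{x,y}$ is $2\pi f$ times the area of the plaquette. The sign of the field is immaterial.

Write $\phi=(h,u)$, and let $P$ be the orthogonal projection onto lattice gradients. Let $\mathbf 1$ equal one on longitudinal junctions and zero on transverse ones. Both $\dot\phi$ and $\mathbf 1$ are gradients, so Eq. (1) is equivalent to

$$\dot\phi=I\mathbf 1-P\sin\phi. \tag{3}$$

We put $w=I-\dot u$, which is the longitudinal part of $P\sin\phi$. We shall use repeatedly

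$$\frac{d}{dt}\cos u=-I\sin u+w\sin u. \tag{4}$$

A solution is in *flux flow* if all transverse dc voltages vanish, that is, $h_{x,y}(t)/t\to0$. By Eq. (2), the longitudinal dc voltages then depend on $y$ only. Their correlation length along $x$ is infinite, which is the criterion of Ref. [7].

Borrowing a term from oscillator networks [14], we call a solution *$\gamma$-cohesive* while $|h_{x,y}|\le\gamma$ (mod $2\pi$) on all transverse junctions. If this holds forever with $\gamma<\pi$, the solution is in flux flow. No vortex then crosses a transverse junction, so the total vorticity does not fluctuate, which is the other criterion of Ref. [7]. The stable branch of the current-phase relation corresponds to $\gamma<\pi/2$.

We define $I_p(\gamma)$ as the infimum of the currents above which a permanently $\gamma$-cohesive solution always exists. Below, $C$ denotes constants that may change from line to line.

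## 3 Flux flow in a finite array

Let $\mathcal N=L(2M+1)$ be the number of junctions.

**Theorem 1.** *Let $0<\gamma\le1$, $L\ge4\pi/\gamma$ and $I\ge12L\sqrt{\mathcal N}/\gamma$. For arbitrary fluxes, an open set of initial conditions gives solutions that are $\gamma$-cohesive for all $t\ge0$.*

*Proof.* The sum of $h$ along a row is conserved. We can choose the site phases so that $h=h^0$ is constant on each row, with $|h^0|\le\pi/L\le\gamma/4$. We consider states with these row sums.

Let $\tilde h$ be the transverse part of $\phi-I^{-1}P\cos u$, and put $z=\tilde h-h^0$ and $s=\sin\tilde h-\sin h^0$. In the Euclidean norm, $\|\tilde h-h\|\le\sqrt{\mathcal N}/I$ and $\|w\|\le\sqrt{\mathcal N}$. Since $P\sin h^0=0$, Eqs. (3) and (4) show that $\dot z$ is the transverse part of $-P(s+\mathcal R)$, where

$$\mathcal R=\sin h-\sin\tilde h+I^{-1}w\sin u,\qquad \|\mathcal R\|\le2\sqrt{\mathcal N}/I .$$

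The energy $E=\sum(\cos h^0-\cos\tilde h-z\sin h^0)$ therefore obeys

$$\dot E\le-\|Ps\|\,(\|Ps\|-\|\mathcal R\|).$$

While $\|z\|\le\gamma/2$ we have $|\tilde h|\le1$. Hence $\|z\|^2/4\le E\le\|z\|^2/2$ and $s\cdot z\ge\|z\|^2/2$.

The row sums of $z$ vanish, so $z=\nabla_x\chi$ for some $\chi$ with zero row sums. This function satisfies $\|\chi\|\le L\|z\|/4$, so $\|\nabla\chi\|\le L\|z\|$ and

$$\|Ps\|\ge \frac{s\cdot\nabla\chi}{\|\nabla\chi\|}\ge\frac{\|z\|}{2L}.$$

It follows that $\dot E<0$ for $\gamma/3<\|z\|\le\gamma/2$.

The open set $\{\|z\|<\gamma/2,\ E<\gamma^2/16\}$ contains the state $h=h^0$. On its boundary $E=\gamma^2/16$, so $\|z\|\ge\gamma/\sqrt8>\gamma/3$. The set is thus forward invariant. Inside it, $|h|\le\gamma/4+\gamma/2+\gamma/(12L)\le\gamma$. ∎

## 4 Breakdown of flux flow in large arrays

Define $\gamma_c=\pi/2$ for $W>1/4$, and $\gamma_c=\pi W/2$ for $W\le1/4$.

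**Theorem 2.** *Let $0<\gamma<\gamma_c$. There are constants $I_1,m,C$, depending only on $f,\Delta,\gamma$, such that for all $L$ and all $M>m$ the following holds with probability at least $1-e^{-\sqrt L}$. For every current*

$$I_1\le I\le C^{-1}\ln L,$$

*no solution remains $\gamma$-cohesive during a time $CI^2$.*

Together with Theorem 1, this gives for large $N\times N$ arrays, with the same probability,

$$C^{-1}\ln N\le I_p(\gamma)\le CN^2. \tag{5}$$

To prove Theorem 2 we compute the dc supercurrent in the row next to the contact, to order $1/I$. We then construct two flux patterns for which it must differ, and show that current conservation cannot accommodate the difference.

### Voltages near the contact

The operator $P$ is not bounded in the maximum norm uniformly in the size. Its longitudinal part near the contact is.

**Lemma 1.** *For every state, $|w_{x,y}|\le C\ln(1+y)$. For $1\le r\le M$,*

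$$w_{x,1}=\sum_{|n|\le r}\Big[\sum_{y=1}^rK_{n,y}\sin u_{x+n,y}+\sum_{y=0}^rK'_{n,y}\sin h_{x+n,y}\Big]+O(1/r). \tag{6}$$

*The constants and kernels are independent of the array. Both kernels are $O((1+|n|+y)^{-3})$, and $\sum_{n\in\mathbb Z}K'_{n,y}=0$. The coefficients $Q_n=K_{n,1}$ are even in $n$ and strictly positive. The function $Q(k)=\sum_nQ_ne^{ink}$ decreases strictly on $[0,\pi]$, from $1$ to $Q(\pi)>0$.*

*Proof.* Write $P\sin\phi=\nabla\chi$. Reflect $\chi$ evenly about $y=-1/2$ and $y=M+1/2$, and reflect the supercurrents accordingly. This gives a periodic solution of $\nabla^2\chi=\nabla\cdot\sin\phi$ on $\mathbb Z^2$, with $w_{x,0}=0$.

The Green's function $G$ of $\mathbb Z^2$ equals a multiple of $\ln|\vec r|$ plus an asymptotic series in $1/|\vec r|$ with smooth angular coefficients [15]. Its second and third differences are therefore $O(|\vec r|^{-2})$ and $O(|\vec r|^{-3})$. Comparing Fourier coefficients, we obtain the absolutely convergent representation

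$$w_{x,y}-w_{x,y-1}=(\nabla_y\nabla_y\nabla G)*\sin\phi .$$

Sum this from $1$ to $y$. The resulting kernel is the difference of two second differences of $G$, taken a distance $y$ apart. Its absolute sum is $O(\ln(1+y))$ over $|\vec r|\le2y$ and $O(1)$ over the rest. This proves the first bound.

For $y=1$, truncating the kernel and folding the images back gives Eq. (6). The kernel $K'$ is a difference in $x$, so its row sums vanish.

The longitudinal block of $P$ has symbol $(1-\cos k')/(2-\cos k'-\cos k)$, and longitudinal currents are odd under the reflection. Thus

$$Q(k)=\frac2\pi\int_0^\pi\frac{(1-\cos k')\sin^2k'}{2-\cos k'-\cos k}\,dk' .$$

For $0<k'<\pi$ the integrand is positive, decreases strictly in $k\in[0,\pi]$, and has positive Fourier coefficients in $k$. ∎

### Smoothness of the transverse phases

A *block* is a set of $\ell$ consecutive columns, and $\langle\cdot\rangle$ is the average over $x$ in a block and over $0\le t\le T$. We write $o(1)$ for a quantity that vanishes as $I,\ell,T\to\infty$ and as a tolerance $\eta$, introduced below, tends to zero. The other parameters are held fixed. This convergence is uniform in the array and in the solution.

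We need one averaging rule. Let $\psi$ be a phase $u_{x,y}$, or a sum of two such phases, with $y$ bounded. By Lemma 1, $\dot\psi$ differs from $I$ or $2I$ by a bounded amount. An integration by parts in time gives

$$\langle Xe^{i\psi}\rangle=o(1)\qquad\text{whenever $X$ and $\dot X$ are bounded.} \tag{7}$$

For a cohesive solution, choose the representatives $|h|\le\gamma$ and define

$$p_{x,y}=h_{x,y}-h_{x-1,y},\qquad q_{x,y}=h_{x,y}-h_{x,y-1}.$$

**Lemma 2.** *Given $r$ and $\tau>0$, there is $m\ge r$ with the following property. If $M>m$ and the solution is $\pi/2$-cohesive on $[0,T]$, then $\langle|p_{x,y}|\rangle\le\tau+o(1)$ for all $y\le r$, whatever the fluxes.*

*Proof.* Put $\tilde J=J-I$. Then $\tilde J_{x,0}=0$, and $\tilde J=\sin u-w$ for $1\le y\le M$. Equations (1) and (2) give

$$\dot p_{x,y}+\sin h_{x,y}-\sin h_{x-1,y}=\tilde J_{x,y}-\tilde J_{x,y+1},\qquad \dot q_{x,y}=w_{x,y}-w_{x+1,y}.$$

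In particular, $\dot p$ is bounded for $y\le m$.

Let $D_y=\langle p_{x,y}(\sin h_{x,y}-\sin h_{x-1,y})\rangle$. Multiply the first equation by $p_{x,y}$, average, and sum over $0\le y\le Y$, where $Y\le m$:

$$\sum_{y=0}^YD_y=\sum_{y=1}^Y\langle(p_{x,y}-p_{x,y-1})\tilde J_{x,y}\rangle-\langle p_{x,Y}\tilde J_{x,Y+1}\rangle+o(1).$$

In the sum on the right, the $\sin u$ terms are $o(1)$ by Eq. (7). For the $w$ terms we use $p_{x,y}-p_{x,y-1}=q_{x,y}-q_{x-1,y}$ and sum by parts in $x$:

$$\langle(q_{x,y}-q_{x-1,y})w_{x,y}\rangle=\langle q_{x,y}\dot q_{x,y}\rangle+o(1)=o(1).$$

For $h,h'\in[-\pi/2,\pi/2]$ we have

$$|\sin h-\sin h'|\ge2\sin^2\frac{h-h'}2\ge\frac2{\pi^2}(h-h')^2.$$

With $\mu_y=\langle|p_{x,y}|\rangle$, this implies $D_y\ge2\mu_y^3/\pi^2$. Lemma 1 then gives

$$\sum_{y=0}^Y\mu_y^3\le C\mu_Y\ln m+o(1).$$

Taking $Y=m$ and using $\mu_m\le\pi$, we find a row $Y\in[m/2,m]$ with $\mu_Y^3\le Cm^{-1}\ln m+o(1)$. Applying the inequality to that row,

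$$\mu_y^3\le Cm^{-1/3}(\ln m)^{4/3}+o(1)\qquad(y\le m/2).$$

The lemma follows for large $m$. ∎

We can now evaluate the dc supercurrent. Equation (4) gives

$$I\langle\sin u_{x,1}\rangle=\langle w_{x,1}\sin u_{x,1}\rangle+O(1/T). \tag{8}$$

Insert Eq. (6). In the transverse terms, replace $\sin h_{x+n,y}$ by $\sin h_{x+n,y}-\sin h_{x,y}$. This costs $O(1/r)$, because the row sums of $K'$ vanish. By Lemma 2, what remains of these terms is $O(r\tau)+o(1)$.

In the longitudinal terms, write $2\sin u\sin u'=\cos(u-u')-\cos(u+u')$ and apply Eq. (7) to the second cosine. We obtain

$$2I\langle\sin u_{x,1}\rangle=\sum_{|n|\le r}\sum_{y=1}^rK_{n,y}\langle\cos(u_{x+n,y}-u_{x,1})\rangle+O(1/r+r\tau)+o(1). \tag{9}$$

### Two incompatible flux patterns

A *tile* is an allowed choice of displacements for the sites with $y\le r$, periodic in $x$ with some period $R$. Define its accumulated fluxes by $\alpha_{x+1,y}-\alpha_{x,y}=b_{x,y}$.

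Call a sequence $\rho=(\rho_n)$, with $\rho_0=1$ and $\rho_{-n}=\rho_n^*$, *attainable* if for every $r$ some tile satisfies

$$\Big|\frac1R\sum_{x=1}^Re^{i(\alpha_{x+n,1}-\alpha_{x,1})}-\rho_n\Big|\le\frac1r,\qquad \sup_k\Big|\frac1R\sum_{x=1}^Re^{i(\alpha_{x+n,y}-\alpha_{x,1}+kx)}\Big|\le\frac1r \tag{10}$$

for all $|n|\le r$ and $2\le y\le r$. The first condition fixes the correlations of the first row. The second decouples it from the other rows.

Replacing $R$ by a multiple preserves both bounds. Attainable sequences form a convex set: when long repetitions of two tiles are concatenated, only $O(r)$ terms at the joints are affected. To each attainable $\rho$ we associate the real function

$$F_\rho(q)=\sum_nQ_n\rho_ne^{inq}.$$

**Lemma 3.** *If $\gamma<\gamma_c$, there are attainable sequences $\rho^A,\rho^B$ with*

$$g:=\min_{|q|\le2\gamma}F_{\rho^A}(q)-\max_{|q|\le2\gamma}F_{\rho^B}(q)>0.$$

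*Proof.* Displace all sites of column $x$ horizontally by $\lambda_x$. Displace them vertically by $-d_x/2$ for $y=0$ and by $d_x/2$ for $y\ge1$. This is allowed if $|\lambda_x|\le\Delta/2$ and $|d_x|\le\Delta$. The plaquette areas are

$$(1+\lambda_{x+1}-\lambda_x)\Big(1+\frac{d_x+d_{x+1}}2\Big)\quad(y=1),\qquad 1+\lambda_{x+1}-\lambda_x\quad(y\ge2).$$

Put $a=2\pi W$.

*Case $W\le1/4$.* Fix $\kappa\in[-a,a]$ and take $\lambda_x=0$. Let $2\pi fd_x$ be constant on each of $2r$ long stretches of equal length, with distinct values in $[-a,a]$ very close to $\kappa$. The first sum in Eq. (10) is then close to $e^{in(2\pi f+\kappa)}$. In the second sum, each $k$ resonates with at most one stretch, and the other stretches give bounded geometric sums.

Hence $\rho_n=e^{in(2\pi f+\kappa)}$ is attainable, with $F_\rho(q)=Q(q+2\pi f+\kappa)$. Since $2a\le\pi$, two values of $\kappa$ can be chosen for which the distances from $2\pi f+\kappa$ to $2\pi\mathbb Z$ differ by $a$. As $4\gamma<a$, the strict monotonicity of $Q$ gives $g>0$.

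*Case $W>1/4$.* Now $a>\pi/2$. There is an interval of $\kappa\in(0,\pi)$ for which both $d_+=\kappa/(2\pi f)$ and $d_-=(\kappa-\pi)/(2\pi f)$ lie in $[-\Delta,\Delta]$. Set

$$\lambda=\frac{d_+-d_-}{2(2+d_++d_-)} .$$

We have $\lambda\le\Delta/2$, because $d_+-d_-\le2\Delta-|d_++d_-|$ and $\Delta<1$.

Given signs $\sigma_x=\pm1$, take $(d_x,\lambda_x)=(d_+,-\lambda)$ if $\sigma_{x+1}=\sigma_x$, and $(d_x,\lambda_x)=(d_-,\lambda)$ otherwise. The areas in the first row are then exactly $1+d_x$. Up to constant phases,

$$e^{i\alpha_{x,1}}=\sigma_xe^{i(2\pi f+\kappa)x},\qquad \alpha_{x,y}=2\pi f(x+\lambda_x)\quad(y\ge2).$$

Fix an integer $\nu\ge1$ and divide the columns into groups of $2\nu$. In each group let the first $\nu$ signs be independent and unbiased. Let the last $\nu$ repeat them, multiplied by a sign $\pm$ common to all groups. As $R\to\infty$, the first sum in Eq. (10) converges in probability to

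$$\rho_n=\pm\tfrac12e^{i\nu(2\pi f+\kappa)}\delta_{n\nu}\qquad(n\ge1). \tag{11}$$

Each term of the second sum has mean zero, since it is odd under the global flip $\sigma\to-\sigma$. The terms are bounded and have a finite range of dependence. Apply Hoeffding's inequality to independent subfamilies, and take a union bound over $R^2$ equally spaced values of $k$. The derivative of the normalized sum in $k$ is at most $R$, so its supremum tends to zero in probability. Thus the sequence (11) is attainable.

For each $\nu$, choose two values of $\kappa$ whose difference is not a multiple of $\pi/\nu$. By convexity, for every $n_0$, all sufficiently small complex vectors $(\rho_1,\dots,\rho_{n_0})$, extended by zeros, are attainable.

Finally, let

$$\Phi(q)=4^{-n_0}\binom{2n_0}{n_0}-\sin^{2n_0}\frac q2=\sum_n\Phi_ne^{inq}.$$

This trigonometric polynomial has mean zero. For large $n_0$ it is positive on $|q|\le2\gamma$, since its first term is at least $1/(2n_0+1)$ and $\sin\gamma<1$. Taking $\rho_n=\pm\epsilon\,\Phi_n/Q_n$ for $n\neq0$, with $\epsilon>0$ small, gives $F_\rho=Q_0\pm\epsilon\Phi$. Hence $g>0$. ∎

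### Proof of Theorem 2

Take tiles for $\rho^A$ and $\rho^B$ with a common period $R\ge r$. Suppose that two adjacent blocks $A$ and $B$, of length $\ell$ divisible by $R$, reproduce these tiles to within $\eta$ in every displacement. Suppose also that some solution is $\gamma$-cohesive on $[0,T]$.

Divide a block into cells of length $R$, and let $x_0$ be the column preceding a cell. For $|x-x_0|\le2R$ inside the block, Eq. (2) gives

$$u_{x,y}=u_{x_0,y}+\alpha_{x,y}-\alpha_{x_0,y}+(x-x_0)q_{x_0,y}+\mathcal E\pmod{2\pi},$$

where

$$|\mathcal E|\le 2R\sum_{|x'-x_0|\le2R}\big(|p_{x',y}|+|p_{x',y-1}|\big)+CR\eta .$$

By Lemma 2, the average of $|\mathcal E|$ over cells and time is $O(R^2\tau)+o(1)$. The cells at the ends of the block contribute $o(1)$.

Insert this into Eq. (9) and use Eq. (10) in each cell at each time. The rows $y\ge2$ contribute $O(1/r)$. The first row gives $F_\rho(q_{x_0,1})+O(1/r)$, and $|q_{x_0,1}|\le2\gamma$. Lemma 3 therefore implies

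$$2I\big(\langle\sin u_{x,1}\rangle_A-\langle\sin u_{x,1}\rangle_B\big)\ge g-O(1/r+R^2\tau)-o(1). \tag{12}$$

On the other hand, Eq. (1) at $y=0$ reads $J_{x,1}-I=j_{x-1,0}-j_{x,0}$. This telescopes, so in either block

$$\langle\dot u_{x,1}\rangle+\langle\sin u_{x,1}\rangle=I+O(1/\ell). \tag{13}$$

By Eq. (2) and cohesion, the two averages of $\dot u_{x,1}$ differ by $O(\ell/T)$. The left side of Eq. (12) is thus $O(I/\ell+I\ell/T)$. Let $\ell$ be the least multiple of $R$ above $\Lambda I$, and let $T=\Lambda^2I^2$. The left side is then $O(1/\Lambda)$.

Now fix the constants in this order: $r$ large, the tiles, $\tau$ small, $m$ from Lemma 2, $\Lambda$ large, and finally $\eta$ small and $I_1$ large. For $I\ge I_1$, the right side of Eq. (12) exceeds $g/2$ and the left side is below $g/2$. This is a contradiction, so no such solution exists.

It remains to find the blocks. Put $I_*=C^{-1}\ln L$. A pair of blocks for $I_*$ contains a pair for every smaller current. It prescribes $O(I_*)$ sites, each of which is suitably placed with probability at least $(\eta/\Delta)^2$. For large $C$, the pair therefore occurs at a given location with probability at least $L^{-1/4}$.

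The contact offers of order $L/\ln L$ disjoint, independent locations. For large $L$, the probability that none contains the pair is below $e^{-\sqrt L}$. For the remaining $L$, the range of currents is empty once $I_1$ is increased. ∎

## 5 Arrays with random critical currents

We now replace $\sin\phi_e$ by $c_e\sin\phi_e$ on each junction $e$, as in Ref. [8], keeping the contacts of Section 2. The $c_e$ are independent and identically distributed, and independent of the displacements. Let $0\le c_-<c_+<\infty$ be the endpoints of their support.

**Theorem 3.**

*(a) If $c_->0$ and $W>1/4$, the conclusion of Theorem 2 holds for some $\gamma>\pi/2$, however small $c_+-c_-$ may be. The constants now also depend on the distribution of $c_e$.*

*(b) There is an absolute constant $C_0$ with the following property. Fix $I$ with $\min(I,c_+)>C_0c_-$, and let the fluxes be arbitrary. For large $L$ and $M$, with probability at least $1-e^{-L/C}$, no solution is in flux flow. Here $C$ depends on $I$ and on the distribution of $c_e$. If $c_-=0$, this applies to every $I>0$.*

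*Proof.* Lemma 1 holds for the new supercurrents, with its error bounds multiplied by $c_+$. Equations (8) and (13) hold with $s_x=c_e\sin u_{x,1}$ in place of $\sin u_{x,1}$.

(a) In both blocks use a tile for the attainable sequence $\rho_n=\delta_{n0}$, for which $F_\rho\equiv Q_0$. Require in addition that all $c_e$ with $y\le m+1$ lie within $\eta$ of $c_+$ in $A$, and within $\eta$ of $c_-$ in $B$. Take $\gamma=\pi/2+\eta$.

In the proof of Lemma 2 we now have $D_y\ge2c_-\mu_y^3/\pi^2-O(\eta)$, so that lemma still holds. The derivation of Eq. (12) gives

$$2I\langle s_x\rangle=c_\pm^2Q_0+O(1/r+R^2\tau)+o(1)$$

in the two blocks. The rest of the proof is unchanged, with $g=(c_+^2-c_-^2)Q_0$.

(b) Put $\theta=\min(I,c_+)$. Choose $\eta$ and $r$ so that $\beta=c_-+\eta+c_+/r\le2\theta/C_0$. Require $c_e\ge c_+-\eta$ on the first longitudinal row of $A$. Require $c_e\le c_-+\eta$ on all other junctions of $A$ and $B$ with $y\le r$.

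Given any solution, let $T\to\infty$ along a sequence for which the bounded averages below converge. In this part, $o(1)$ refers to $\ell\to\infty$ at fixed $I$.

In $B$, Eqs. (6) and (8) give $I\langle s_x\rangle_B\le C\beta^2+o(1)$.

In $A$, away from its ends, $w_{x,1}=\sum_{x'\in A}Q_{x'-x}s_{x'}+O(\beta)$. Let $S^2=\langle s_x^2\rangle_A$. Since $Q(\pi)\le Q(k)\le1$,

$$I\langle s_x\rangle_A\ge Q(\pi)S^2-C\beta S-o(1),\qquad \langle|w_{x,1}|\rangle_A\le S+C\beta+o(1).$$

To bound $S$ from below, average the identity $\frac d{dt}(\sin u\cos u)=(I-w)(1-2\sin^2u)$ over the first row of $A$. Since $c_e\ge c_+/2$ there,

$$I\le 8IS^2/c_+^2+S+C\beta+o(1).$$

For large $C_0$ and $\ell$ this forces $S\ge\theta/6$, and hence

$$I\big(\langle s_x\rangle_A-\langle s_x\rangle_B\big)\ge Q(\pi)\theta^2/100 .$$

In flux flow, Eq. (13) bounds the left side by $O(Ic_+/\ell)$. This is a contradiction for a large fixed $\ell$. The required pair of blocks has a positive probability independent of $L$, which gives the stated bound. ∎

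## 6 Discussion

For $W>1/4$, flux flow inside the stable branch exists in finite arrays, but there is no size-independent current above which it persists. The disorder enters the dc supercurrent only at order $1/I$. Along a rare region of length proportional to $I$, this small effect adds up to more than the transverse junctions can carry. Such regions occur along the contact with density at least $e^{-CI}$, which is the origin of the logarithm in Eq. (5). A growth that slow would be hard to detect in simulations.

The sample of Ref. [7] has $f=4.04$ and $\Delta=0.05$, so that $\gamma_c\simeq0.32$. With this disorder, the transverse phases of a sufficiently large array cannot be kept small at any fixed high current. They can be kept small if $I\to\infty$ is taken first. One more flux quantum per plaquette gives $W=0.252$, and the result then covers every $\gamma<\pi/2$.

Several questions remain open. For identical junctions, we have not excluded locked solutions whose transverse phases come arbitrarily close to $\pi/2$ or exceed it. Only Theorem 3(b) is free of a cohesion hypothesis and reaches low currents. The transitions observed at $I_p=0.405$ in Ref. [7] and $I_p\approx0.31$ in Ref. [8] lie outside the range of our theorems. Our defects sit next to a contact, so the bulk and fully periodic arrays need a separate argument. Finally, the constants in Theorems 2 and 3 are not explicit, and the true growth of $I_p$ within the bounds (5) is unknown.
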